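\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\isom}{\simeq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The power series fields that admit an exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuhlmann, Kuhlmann and Shelah showed that a power series field $k((G))$,
$G\ne0$, has no exponential compatible with its canonical valuation, and none
at all if $k$ is archimedean. We determine all pairs $(k,G)$ for which $k((G))$
admits an exponential. Such pairs exist, and $G$ is then determined by $k$ and
a convex subgroup of $k$. For o-minimal exponential fields we show that
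compatibility is the only obstruction to the existence of a maximally valued
elementary extension, and that such an extension is unique if the residue field
is kept fixed. In particular, every model of real exponentiation has an
elementary extension which is a full power series field.
\end{abstract}
\maketitle

\section{Introduction}
By a \textbf{power series field} we mean the field $K=k((G))$ of all series
$\sum c_gt^g$ with well ordered support, where $k$ is an ordered field and
$G\ne0$ is an ordered abelian group. It carries the lexicographic order and the
canonical valuation $w$. For any convex valuation $w$, we write $R_w$, $I_w$
and $\U_w^{>0}$ for its ring, its ideal and its group of positive units. An
\textbf{exponential} on an ordered field $K$ is an isomorphism of ordered
groups $f\colon(K,+)\to(K^{>0},\cdot)$. It is \textbf{compatible} with $w$ if
$f(R_w)=\U_w^{>0}$ and $f(I_w)=1+I_w$. In a field with an exponential all
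positive elements are squares, so there is no need to consider other orders on
$k((G))$.

F.-V.~Kuhlmann, S.~Kuhlmann and S.~Shelah \cite[Theorem 1]{KKS1} proved that no
exponential on $k((G))$ is compatible with $w$, and that no exponential exists
if $k$ is archimedean. Later constructions avoid this obstruction by giving up
some of the series. They use unions of power series fields \cite{KK,DMM}, or
they bound the size of supports \cite{KS,BKMM} or the length of pseudo Cauchy
sequences \cite{F}. This leaves the question whether $k((G))$ can have an
exponential when $k$ is nonarchimedean, and we know of no earlier treatment of
it. We show that it can, and we find all cases.

For a chain (totally ordered set) $\Gamma$, let $k^\Gamma$ be the
lexicographically ordered additive group of all maps $\Gamma\to k$ with well
ordered support. The symbol $k^{>0}$ always denotes the multiplicative group of
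positive elements. We write $A\amalg B$ for the lexicographic sum in which $B$
is the convex subgroup. Given a divisible ordered abelian group $D\ne0$, put
\[
G_0=0,\qquad G_{n+1}=k^{G_n^{<0}}\amalg D,\qquad
\cG(k,D)=\bigcup_{n}G_n .
\]
Here each $G_n$ is in a natural way a convex subgroup of $G_{n+1}$ (see
Section~\ref{sectlex}).

\begin{theorem}\label{main}
A power series field $k((G))$ admits an exponential if and only if $(k,+)$ has
a convex subgroup $C$ with $0\ne C\ne k$ such that, for $D=k/C$,
\begin{equation}\label{cond}
k^{>0}\amalg k^{D^{>0}}\isom C\amalg k^{D^{>0}}
\qquad\text{and}\qquad G\isom\cG(k,D).
\end{equation}
Every exponential $f$ on $k((G))$ satisfies $f^{-1}(\U_w^{>0})=t^g(C+I_w)$ for
such a $C$ and some $g\in G$.
\end{theorem}

This contains both parts of \cite[Theorem 1]{KKS1}: an archimedean field has no
such subgroup $C$, and $t^g(C+I_w)$ is never $R_w$. The first condition in
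(\ref{cond}) does not involve $G$, and it holds whenever $k^{>0}\isom C$. This
simpler condition is also necessary if $k$ is countable or if $f(x)\ge1+x$
(Corollary~\ref{simple}), but not in general (Proposition~\ref{exotic}). For a
countable nonarchimedean exponential field $k$, exactly two groups $G$ occur
(Corollary~\ref{countable}). Every exponential field embeds in an exponential
power series field (Proposition~\ref{universal}).

The new exponentials can have all first order properties of the real one. By an
\textbf{o-minimal exponential field} we mean an o-minimal expansion of a real
closed field whose language contains an exponential $\exp$ with $\exp'=\exp$.
Elementary extensions refer to this language, which has no symbol for a
valuation. A valuation is \textbf{maximal} if it has no proper immediate
extension. We count a valuation among its own coarsenings.

\begin{theorem}\label{omin}
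Let $M$ be an o-minimal exponential field and $w$ a nontrivial convex valuation
on $M$, with residue field $k$. The following are equivalent:
\begin{itemize}
\item[(a)] no nontrivial coarsening of $w$ is compatible with $\exp$;
\item[(b)] $w$ extends to a maximal convex valuation on an elementary extension
$N$ of $M$.
\end{itemize}
If they hold, then $(N,w)$ can be chosen with residue field $k$, and it is then
unique up to isomorphism over $M$. As a valued field it is $k((\cG(k,k/C)))$,
where $C$ is the image of $\log\U_w^{>0}$ in $k$.
\end{theorem}

The corresponding existence and uniqueness theorem is due to Kaplansky
\cite{KA} for pure valued fields of residue characteristic $0$. It is also
known for power bounded theories $T$ and $T$-convex valuations \cite{KP}. For
exponential $T$, Freni \cite{F} obtained unique $\lambda$-spherical completions
for $T$-convex valuations, which are compatible and therefore never maximal
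unless trivial. Theorem~\ref{omin} yields a characterization of exponential
boundedness (Corollary~\ref{expbd}). Its extension in Theorem~\ref{stronger}
shows that the strongest form of the nonexistence theorem,
\cite[Theorem 8]{KKS1}, has a converse as well.

The description of the value groups rests on the following theorem, proved in
Section~\ref{sectlex}.

\begin{theorem}\label{equation}
Let $D\ne0$ be a divisible ordered abelian group. Up to isomorphism, $\cG(k,D)$
is the only ordered abelian group $G$ with $G\isom k^{G^{<0}}\amalg D$.
\end{theorem}

The construction of the solution follows that for the chain equation
$(\Delta^\Gamma)^{\le0}\isom\Gamma$ in \cite{KKS2}; the same iteration produces
the exponential series in \cite{DMM}. The uniqueness is deduced from the
theorem on convex embeddings in \cite{KKS1}.

\section{Preliminaries on lexicographic powers}
If $B$ is a convex subgroup of a divisible ordered abelian group $A$, then
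$A\isom A/B\amalg B$. If $\Gamma_0$ is an initial segment of $\Gamma$, then
$k^\Gamma=k^{\Gamma_0}\amalg k^{\Gamma\setminus\Gamma_0}$. In $K=k((G))$, the
logarithmic series defines an isomorphism $\log\colon1+I_w\to I_w$ of ordered
groups \cite{N}. Hence
\begin{equation}\label{dec}
K=k^{G^{<0}}\amalg k\amalg k^{G^{>0}},\qquad
K^{>0}\isom G\amalg\U_w^{>0},\qquad
\U_w^{>0}\isom k^{>0}\amalg k^{G^{>0}}.
\end{equation}
We shall use the following case of \cite[Theorem 2]{KKS1}.

\begin{theorem}[Kuhlmann, Kuhlmann, Shelah]\label{kks}
If $\Gamma$ is a nonempty chain without greatest element, then no cofinal
subset of $\Gamma$ is order isomorphic to a convex subset of $k^\Gamma$.
\end{theorem}

We also need to cancel a lexicographic power from an isomorphism, as far as
this is possible. Fix $k$, and call a chain \textbf{small} if it embeds in the
lexicographic power $k^m$ for some integer $m\ge1$. The lexicographic sum of
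two small groups is small.

\begin{lemma}\label{cantor}
For no chain $X$ does $k^X$ embed in $X$. If the chain $k$ embeds in $X$, then
$k^X$ is not small.
\end{lemma}
\begin{proof}
The first assertion is classical, and we argue as in \cite{KKS2}. If
$\iota\colon k^X\to X$ is an embedding, let $x_\alpha$ be the image under
$\iota$ of the characteristic function of $\{x_\beta\mid\beta<\alpha\}$. By
induction, this defines a strictly increasing sequence in $X$ indexed by all
ordinals, which is absurd.

Next we show, by induction on $m\ge1$, that a chain $Y$ embeds in $k$ if $Y^m$
embeds in $k^m$. Let $m>1$ and let $\pi\colon Y^m\to k$ be the first coordinate
of an embedding; it is weakly increasing. If $\pi$ is constant on some set
$\{y\}\times Y^{m-1}$, then $Y^{m-1}$ embeds in $k^{m-1}$. Otherwise choose in
each of these sets a point $p_y$ at which the restriction of $\pi$ is not
maximal. Then $y\mapsto\pi(p_y)$ is strictly increasing.

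Now suppose that $Y=k^k$ embeds in $k^m$. The chain $k$ is isomorphic to each
of its open intervals, so it contains $m$ consecutive copies of itself. Thus
$Y^m$ embeds in $Y$, and hence in $k^m$. So $Y$ embeds in $k$, against the
first assertion. The second assertion follows.
\end{proof}

\begin{lemma}\label{cancel}
Let $P$ be a chain, and let $P_0$ be the initial segment of all $p\in P$ for
which $k^{P^{\le p}}$ is small. If $A$ and $B$ are small ordered abelian groups
and $A\amalg k^P\isom B\amalg k^P$, then
$A\amalg k^{P_0}\isom B\amalg k^{P_0}$.
\end{lemma}
\begin{proof}
For an ordered abelian group $V$, let $V^*$ be the intersection of all convex
subgroups $E$ with $V/E$ small. It suffices to show that
$V^*=k^{P\setminus P_0}$ for $V=A\amalg k^P$, since then
$A\amalg k^{P_0}\isom V/V^*$ depends only on the isomorphism type of $V$.

The quotients of $V$ by $k^P$ and by $k^{P^{>p}}$, $p\in P_0$, are small. Hence
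$V^*\subseteq k^{P\setminus P_0}$. Conversely, let $V/E$ be small, let
$a\in k^P\setminus E$, and put $p=\min\supp a$. By convexity,
$E\subseteq k^{P^{\ge p}}$. So $k^{P^{<p}}$ embeds in $V/E$, and
$k^{P^{\le p}}=k^{P^{<p}}\amalg k$ is small. Thus $p\in P_0$. This proves that
$k^{P\setminus P_0}\subseteq E$.
\end{proof}

The last lemma of this section is standard (cf.\ \cite[Section 2]{KK}).

\begin{lemma}\label{ineq}
Let $f$ be an exponential with $f(x)\ge1+x$ for all $x$, and let $u$ be a
convex valuation. Then $f(I_u)=1+I_u$ and
$I_u\subseteq f^{-1}(\U_u^{>0})\subseteq R_u$. Hence $f$ is compatible with $u$
if and only if $f(R_u)\subseteq R_u$.
\end{lemma}
\begin{proof}
Applying the hypothesis to $x$ and $-x$, we get $1+x\le f(x)\le1/(1-x)$ for
$x<1$, and $1-1/y\le f^{-1}(y)\le y-1$ for $y>0$. Now use the convexity of
$I_u$ and $R_u$.
\end{proof}

\section{Lexicographic equations and exponentials}\label{sectlex}
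\begin{proof}[Proof of Theorem~\ref{equation}]
Write $\Psi(H)=k^{H^{<0}}\amalg D$. If $H$ is a convex subgroup of $G$, then
$H^{<0}$ is a final segment of $G^{<0}$. So $\Psi(H)$ is a convex subgroup of
$\Psi(G)$, and
\begin{equation}\label{quot}
\Psi(G)/\Psi(H)\isom k^{G^{<0}\setminus H}.
\end{equation}
For an ascending chain of convex subgroups $H_n$ we have
\begin{equation}\label{union}
\Psi\Bigl(\bigcup_nH_n\Bigr)=\bigcup_n\Psi(H_n),
\end{equation}
because a support lies in $H_n^{<0}$ as soon as its least element does.
Applying $\Psi$ repeatedly to the inclusion $G_0=0\subsetneq D=G_1$, we obtain
the convex inclusions $G_n\subsetneq G_{n+1}$ which define $\cG(k,D)$. By
(\ref{union}), this group solves the equation.

Now let $h\colon\Psi(G)\to G$ be any isomorphism. Then $G$ is divisible. Put
\begin{equation}\label{Hn}
H_0=0,\qquad H_{n+1}=h(\Psi(H_n)),\qquad H=\bigcup_nH_n .
\end{equation}
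The $H_n$ form an ascending chain of convex subgroups of $G$. Starting from
$\varphi_0=0$, define isomorphisms $\varphi_n\colon G_n\to H_n$ by
$\varphi_{n+1}=h\circ\Psi(\varphi_n)$. By induction each extends the previous
one, so $H\isom\cG(k,D)$.

It remains to show that $H=G$. Otherwise $\Gamma=G^{<0}\setminus H$ is
nonempty. By (\ref{union}) we have $h(\Psi(H))=H$, so $G/H\isom k^\Gamma$ by
(\ref{quot}). Let $\Gamma'\subseteq\Gamma$ be a set of representatives for the
negative cosets of $H$. For $g\in\Gamma$, the coset $g/2+H$ is negative and
lies entirely above $g$. So $\Gamma$ has no greatest element and $\Gamma'$ is
cofinal in it. But $\Gamma'\isom(G/H)^{<0}$ is isomorphic to the convex subset
$(k^\Gamma)^{<0}$ of $k^\Gamma$. This is impossible by Theorem~\ref{kks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $K=k((G))$ and $P=G^{>0}$. Assume first that (\ref{cond}) holds. Then
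$G\isom k^{G^{<0}}\amalg D$, so we may view $D^{>0}$ as an initial segment of
$P$. Appending $k^{P\setminus D}$ to both sides of the first condition gives
$k^{>0}\amalg k^P\isom C\amalg k^P$. By (\ref{dec}),
\[
K\isom k^{G^{<0}}\amalg D\amalg C\amalg k^P
\isom G\amalg k^{>0}\amalg k^P\isom K^{>0}.
\]

Conversely, let $f$ be an exponential on $K$. Then $E=f^{-1}(\U_w^{>0})$ is a
proper convex subgroup of $K$, and $x\mapsto-wf(x)$ induces an isomorphism
$K/E\to G$. The set $\Gamma=\{wa\mid a\in K\setminus E\}$ is a nonempty initial
segment of $G$.

Suppose that $\Gamma$ has no greatest element. If $wa\in\Gamma$, then there is
$b\notin E$ with $wb>wa$; so $|a|>|b|$ and $a\notin E$. Hence
$E=k^{G\setminus\Gamma}$ and $G\isom K/E\isom k^\Gamma$. As $\Gamma$ is convex
in $G$, this contradicts Theorem~\ref{kks}.

So $\Gamma$ has a greatest element $g$. Replacing $f$ by $x\mapsto f(t^gx)$
replaces $E$ by $t^{-g}E$, so we may assume that $g=0$. Then
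$I_w\subseteq E\subsetneq R_w$. That is, $E=C+I_w$ for a proper convex subgroup
$C$ of $k$. With $D=k/C$, we obtain an isomorphism
\begin{equation}\label{h}
h\colon\ k^{G^{<0}}\amalg D=K/E\longrightarrow G,\qquad x+E\longmapsto-wf(x).
\end{equation}
By Theorem~\ref{equation}, $G\isom\cG(k,D)$.

Further, $k^{>0}\amalg k^P\isom\U_w^{>0}\isom E=C\amalg k^P$. The groups
$k^{>0}$ and $C$ are small, so Lemma~\ref{cancel} gives
\begin{equation}\label{P0}
k^{>0}\amalg k^{P_0}\isom C\amalg k^{P_0}.
\end{equation}
Identify $G$ with $k^{G^{<0}}\amalg D$ through $h$. An element
$p\in P\setminus D$ has a nonzero component in $k^{G^{<0}}$; let $\gamma$ be
the least element of its support. The elements $ct^{\gamma/2}$, $c\in k^{>0}$,
lie between $0$ and $p$. So the chain $k$ embeds in $P^{\le p}$, and
$p\notin P_0$ by Lemma~\ref{cantor}. Thus $P_0$ is an initial segment of
$D^{>0}$. Appending $k^{D^{>0}\setminus P_0}$ to both sides of (\ref{P0}) gives
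the first condition in (\ref{cond}).

Finally, suppose that $C=0$. Then $D=k$, and the chain $k$ embeds in
$P^{\le p}$ for every $p\in P$. So $P_0=\emptyset$, and (\ref{P0}) says that
$k^{>0}$ is trivial. Hence $C\ne0$.
\end{proof}

If $G\isom\cG(k,k/C)$ and an isomorphism $\ell_0\colon k^{>0}\to C$ is given,
the first part of the proof can be made explicit. Choose an order isomorphism
$s$ from $G$ onto a group complement of $C+I_w$ in $K$. Then
\begin{equation}\label{explicit}
\ell\bigl(t^{-g}c(1+\varepsilon)\bigr)=s(g)+\ell_0(c)+\log(1+\varepsilon)
\qquad(g\in G,\ c\in k^{>0},\ \varepsilon\in I_w)
\end{equation}
defines an isomorphism $\ell\colon K^{>0}\to K$ which extends $\ell_0$.

Theorem~\ref{main} gives nonexistence results which need no hypothesis on $k$
or on the exponential.

\begin{corollary}\label{restr}
Let $f$ be an exponential on a power series field $K=k((G))$.
\begin{itemize}
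\item[(a)] $G$ has countable cofinality, no cyclic subgroup is cofinal in $G$,
and the chain $G$ does not embed in $G^{<0}$.
\item[(b)] $|k|^{\aleph_0}\le|G|\le2^{|k|}$.
\item[(c)] If $a\in K$ is large enough, then $f(a)>a^n$ for all $n\in\N$, and
the sequence of iterates $f^n(a)$ is cofinal in $K$.
\end{itemize}
\end{corollary}
\begin{proof}
(a) The group $G$ is the union of the proper convex subgroups $G_n$. It
contains a copy of $k^{G^{<0}}$, so the last assertion follows from
Lemma~\ref{cantor}.

(b) The lower bound holds because $\N$ embeds in $G^{<0}$. For the upper bound,
put $\kappa=|k|$, and call a chain short if it has no strictly monotone
sequence of length $\kappa^+$. We check that $k^\Gamma$ is short if $\Gamma$ is
(cf.\ \cite[Lemma 5.16]{AD} for the known analogue with $\omega_1$). Suppose
that $(a_i)_{i<\kappa^+}$ is strictly increasing in $k^\Gamma$. For fixed $i$,
the element $\min\supp(a_j-a_i)$ decreases weakly with $j>i$, so it has an
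eventual value $\gamma_i$. The $\gamma_i$ increase weakly, so they have an
eventual value $\gamma$. On a suitable subsequence of length $\kappa^+$, the
support of every difference then starts at $\gamma$. This gives $\kappa^+$
distinct coefficients at $\gamma$, which is impossible. Decreasing sequences
are excluded by a change of sign. As $|D|\le\kappa$, induction shows that all
$G_n$ are short. So all supports have at most $\kappa$ elements, and inductively
$|G_{n+1}|\le(\kappa\cdot|G_n|)^\kappa\le2^\kappa$.

(c) Let $g$ be as in Theorem~\ref{main}, and form the groups $H_n$ of
(\ref{Hn}) from the isomorphism (\ref{h}). The convex subrings
$S_n=k^{H_n^{<0}}\amalg R_w$ exhaust $K$, and $S_n/E=\Psi(H_n)$. So for $x>0$
we have $x\in S_n$ if and only if $f(t^gx)\in S_{n+1}$. Choose $m$ with
$g\in H_m$. Then $t^g$ is a unit of $S_m$, whence
\begin{equation}\label{shift}
x\in S_n\iff f(x)\in S_{n+1}\qquad(x>0,\ n\ge m).
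\end{equation}
If $a>S_m$, then $a\in S_{n+1}\setminus S_n$ for some $n\ge m$. By
(\ref{shift}), $f^i(a)>S_{n+i}$ for all $i$. Both assertions follow.
\end{proof}

\begin{corollary}\label{simple}
{\rm(a)} If $|k|<|k|^{\aleph_0}$, then the first condition in (\ref{cond}) may
be replaced by $k^{>0}\isom C$.

{\rm(b)} A power series field $k((G))$ admits an exponential with $f(x)\ge1+x$
for all $x$ if and only if there is an isomorphism $\ell_0$ from $k^{>0}$ onto
a proper convex subgroup $C$ of $k$ such that $\ell_0(c)\le c-1$ for all $c$
and $G\isom\cG(k,k/C)$.
\end{corollary}
\begin{proof}
(a) Every $P^{\le p}$ contains a copy of $\N$, so $k^{P^{\le p}}$ has too many
elements to be small. Thus $P_0=\emptyset$ in (\ref{P0}).

(b) Let $f$ be given. By Lemma~\ref{ineq}, $f^{-1}(\U_w^{>0})=C+I_w$ for a
convex subgroup $C$ of $k$, and $f^{-1}$ induces an isomorphism
$\ell_0\colon k^{>0}\to C$ with $\ell_0(c)\le c-1$. By Theorem~\ref{main},
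$C\ne k$ and $G\isom\cG(k,k/C)$.

Conversely, define $\ell$ by (\ref{explicit}). We check that $\ell(y)\le y-1$
for $y>0$. If $y>R_w$, then $y\in S_{n+1}\setminus S_n$ for some $n$, and
$\ell(y)\in S_n$ by (\ref{shift}) with $m=0$. If $y\in I_w$, then
$\ell(y)<2\ell_0(1/2)\le-1$. If $y$ is a unit with residue $c\ne1$, the
inequality follows from
$\ell_0(c)=2\ell_0(\sqrt c)\le2\sqrt c-2<c-1$. For $y\in1+I_w$ it follows from
the logarithmic series.
\end{proof}

\begin{corollary}\label{countable}
Let $k$ be a countable nonarchimedean ordered field, with natural valuation
$v$. Up to isomorphism, the groups $G\ne0$ for which $k((G))$ admits an
exponential are as follows:
\begin{itemize}
\item[(a)] exactly two, $\cG(k,k)$ and $\cG(k,k/I_v)$, if $k$ admits an
exponential;
\item[(b)] exactly one, $\cG(k,k)$, if $k^{>0}\isom(R_v,+)$;
\item[(c)] none in all other cases.
\end{itemize}
\end{corollary}
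\begin{proof}
We may assume that $k^{>0}$ is divisible. Then $vk$ has the order type $\eta$
of $\Q$. By Brown's theorem \cite{B}, a countable divisible ordered abelian
group is the lexicographic direct sum of its archimedean components. All
components of $(k,+)$ are isomorphic to the additive group of the residue field
of $v$. The convex subgroups $0\ne C\ne k$ correspond to the partitions of $vk$
into a nonempty initial and a nonempty final segment. These have the order
types $(\eta,\eta)$, $(\eta+1,\eta)$ or $(\eta,1+\eta)$, and all three occur.
Accordingly, the pair $(k/C,C)$ is, up to isomorphism, $(k,k)$, $(k/I_v,k)$ or
$(k,R_v)$. Note that $k\not\isom R_v$, and apply Corollary~\ref{simple}(a). Of
the two groups in (a), only the second has a nontrivial archimedean convex
subgroup.
\end{proof}

\section{Two constructions of coefficient fields}
We use a transfinite iteration of the kind found in \cite{KS} and \cite{BKMM}.

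\begin{lemma}\label{fix}
Let $H_0$ be an ordered abelian group. Let $\Phi$ assign an ordered abelian
group $\Phi(H)$ to every ordered abelian group $H\supseteq H_0$, preserving
inclusions and unions of chains of length $\omega_1$. If $H_0$ embeds in
$\Phi(H_0)$, then $H\isom\Phi(H)$ for some $H\supseteq H_0$.
\end{lemma}
\begin{proof}
Given an embedding $j_\alpha\colon H_\alpha\to\Phi(H_\alpha)$, choose
$H_{\alpha+1}\supseteq H_\alpha$ such that $j_\alpha$ extends to an isomorphism
$j_{\alpha+1}$ from $H_{\alpha+1}$ onto
$\Phi(H_\alpha)\subseteq\Phi(H_{\alpha+1})$. Take unions at limit stages. Then
$j_{\omega_1}$ is surjective.
\end{proof}

Let $M$ be an ordered field with an exponential $f$. Denote by $M_H$ the union
of the fields $M((H'))$, where $H'$ runs through the finitely generated
subgroups of $H$. Let $A_H$, $R_H$ and $I_H$ consist of its elements with
support in $H^{<0}$, $H^{\ge0}$ and $H^{>0}$, respectively. Using $f^{-1}$ on
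$M^{>0}$ and the logarithmic series on $1+I_H$, we obtain
\begin{equation}\label{MH}
M_H=A_H\amalg R_H,\qquad M_H^{>0}\isom H\amalg R_H .
\end{equation}

\begin{proposition}\label{universal}
Every exponential on an ordered field $M$ extends to an exponential on some
power series field containing $M$.
\end{proposition}
\begin{proof}
For $H\supseteq H_0=\Q$, let $\Phi(H)$ consist of the elements of $M_H$ with
support in the interval $(-1,0)$ of $H$. The map $q\mapsto qt^{-1/2}$ embeds
$H_0$ in $\Phi(H_0)$. Take $H\isom\Phi(H)$ and $k=M_H$. Then
$C=\Phi(H)\amalg R_H$ is a proper convex subgroup of $k$. From (\ref{MH}) we
get an isomorphism $\ell_0\colon k^{>0}\to C$ which extends the logarithm of
$M$. Now apply (\ref{explicit}).
\end{proof}

The next example shows that the summand $k^{D^{>0}}$ cannot be removed from
Theorem~\ref{main}.

\begin{proposition}\label{exotic}
There is a power series field $k((G))$ with an exponential such that $k^{>0}$
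is not isomorphic to any convex subgroup of $(k,+)$.
\end{proposition}
\begin{proof}
Take $M=\R$, $H_0=0$ and
\[
\Phi(H)=I_H\amalg(\R_H)^{(0,1)}\amalg A_H,
\]
where $(0,1)$ is the real interval. Its well ordered subsets are countable, so
Lemma~\ref{fix} applies. Take $H\isom\Phi(H)$, $k=\R_H$ and $C=I_H$. By
(\ref{MH}),
\begin{equation}\label{ex}
k^{>0}\isom C\amalg k^{(0,1)}\amalg A_H\amalg R_H\isom C\amalg k^{(0,1]}.
\end{equation}
We have $D=k/C\isom A_H\amalg\R$. So $D^{>0}$ consists of the real interval
$(0,1]$ followed by a translate of $D^{>0}$, and
$k^{(0,1]}\amalg k^{D^{>0}}\isom k^{D^{>0}}$. Hence (\ref{cond}) holds for
$G=\cG(k,D)$.

Let $E_n$ be the convex subgroup of $k^{>0}$ which corresponds under (\ref{ex})
to $k^{[1-1/(n+2),\,1]}$. These groups descend, and they have two properties.
Each $E_n/E_{n+1}$ is nonarchimedean. For every choice of $e_n\in E_n$ there is
$e\in E_0$ such that, in additive notation, $e-(e_0+\dots+e_n)\in E_{n+1}$ for
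all $n$.

Suppose that $(k,+)$ had a chain of convex subgroups $E_n$ with these two
properties. By the first, the set of $h\in H$ with
$t^h\in E_n\setminus E_{n+1}$ contains an interval with more than one point.
This interval is uncountable, as $H\isom\Phi(H)$ is an ordered $\R$-vector
space. So we can choose $e_n=t^{h_n}\in E_n\setminus E_{n+1}$ with
$\Q$-linearly independent $h_n$. The support of $e$ then contains every $h_n$.
This is impossible, since it lies in a finitely generated group.
\end{proof}

\section{Maximal elementary extensions}
We use the basic facts on o-minimal structures (cf.\ \cite{D}), and the
following facts on valued fields. A valuation is maximal if and only if every
pseudo Cauchy sequence has a limit \cite{KA}; hence coarsenings of maximal
valuations are maximal. A real closed field $K$ with a maximal convex valuation
$w$ is isomorphic to $(Kw)((wK))$, where $Kw$ is the residue field and $wK$ the
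value group \cite{KA}. Every valued field satisfies Krull's bound
$|K|\le|Kw|^{|wK|}$ \cite{KR}.

Let $M$ be an o-minimal exponential field with a convex valuation $w$. By the
mean value theorem $\exp x\ge1+x$, so Lemma~\ref{ineq} applies. Put $R_0=R_w$,
and let $R_{n+1}$ be the convex hull of $\pm\exp R_n$. Since $\exp R_n$ is a
convex subgroup of $M^{>0}$ containing $2$, the set $R_{n+1}$ is a convex
subring whose positive units form $\exp R_n$. It contains $R_n$. By
Lemma~\ref{ineq}, $R_\infty=\bigcup_nR_n$ is the ring of the finest coarsening
of $w$ which is compatible with $\exp$. So condition (a) of Theorem~\ref{omin}
says that $R_\infty=M$.

Let $W_n$ be the group of $w$-values of the units of $R_n$. Then $W_0=0$, and
an element $y$ with $wy\le0$ lies in $R_n$ if and only if $wy\in W_n$. Further,
\begin{equation}\label{onto}
R_n/I_w\longrightarrow W_{n+1},\qquad y+I_w\longmapsto w(\exp y)
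\end{equation}
is well defined and surjective. For $y\ge1$ we have $y\in R_{n+1}$ if and only
if $\log y\in R_n$. So if $M\preceq N$ and $w$ is extended to a convex
valuation on $N$, then by induction
\begin{equation}\label{trace}
R_n(N)\cap M=R_n(M)\qquad(n\le\infty).
\end{equation}

\begin{lemma}\label{size}
If $u$ is a coarsening of $w$ with $R_u\subseteq R_\infty$, then
$|Mu|\le\beth_{\omega+1}(|Mw|)$.
\end{lemma}
\begin{proof}
Put $\kappa=|Mw|$. On the residue field of $R_n$, the valuation induced by $w$
has residue field $Mw$ and value group $W_n$. The group $R_n/I_w$ is a quotient
of the additive group of the residue field of $R_n$. By (\ref{onto}) and
Krull's bound, $|W_{n+1}|\le\kappa^{|W_n|}$. Hence $|W_n|\le\beth_n(\kappa)$.
The value group of the valuation $w/u$ induced on $Mu$ lies in $\bigcup_nW_n$.
Apply Krull's bound once more.
\end{proof}

For $T$-convex valuations, the next lemma is contained in the results of Freni
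\cite{F}; see also Tressl's analysis of cuts \cite{T}. We need it for all
convex valuations.

\begin{lemma}\label{limit}
Let $(a_\nu)$ be a pseudo Cauchy sequence in $(M,w)$ without a limit in $M$.
There is a cut of $M$ whose realizations, in any ordered extension field with a
convex extension of $w$, are precisely the limits of $(a_\nu)$. Let
$M\langle x\rangle$ be the elementary extension generated by a realization $x$,
valued by the convex hull of $R_w$. Then $M$ is cofinal in $M\langle x\rangle$,
and both have the same residue field.
\end{lemma}
\begin{proof}
Put $d_\nu=|a_{\nu+1}-a_\nu|$ and
$J_\nu=[a_{\nu+1}-d_\nu,\,a_{\nu+1}+d_\nu]$. If $\mu>\nu$ and $z\in J_\mu$,
then $w(z-a_{\nu+1})\ge wd_{\nu+1}>wd_\nu$. So $J_\mu$ lies in the middle half
of $J_\nu$, and $w(z-a_\nu)=wd_\nu$. Conversely, a limit $z$ satisfies
$w(z-a_{\nu+1})>wd_\nu$ and hence lies in $J_\nu$. Thus in any extension, the
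limits are the elements which lie in all $J_\nu$. Each element of $M$ is
eventually outside of $J_\nu$, so these intervals define a cut.

Take $y\in M\langle x\rangle$ and write $y=F(x)$ with $F$ definable over $M$.
The intervals $J_\nu$ eventually avoid any finite subset of $M$. So by
o-minimality, for large $\nu$ the function $F$ is continuously differentiable
on $J_\nu$ and $F'$ is weakly monotone there. In particular, $|F|$ is bounded
on $J_\nu$ by an element of $M$, and so is $|y|$.

Suppose now that $|y|\le r\in R_w$. Increasing $\nu$, we may assume that
$|F|\le r$ on $J_\nu$. By the mean value theorem, each of the two outer
quarters of $J_\nu$ contains a point where $|F'|\le4r/d_\nu$. As $F'$ is
monotone, this bound holds on the whole middle half, and hence on $J_{\nu+1}$.
Therefore
\[
|y-F(a_{\nu+2})|\le4r\,d_{\nu+1}/d_\nu\in I_w .
\]
So $y$ has the same residue as $F(a_{\nu+2})\in M$.
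\end{proof}

\begin{proof}[Proof of Theorem~\ref{omin}]
Assume (b). The valuation with ring $R_\infty(N)$ is maximal and compatible
with $\exp$. By \cite[Theorem 1]{KKS1} it is trivial, that is,
\begin{equation}\label{all}
R_\infty(N)=N .
\end{equation}
By (\ref{trace}), $R_\infty(M)=M$. This is (a).

Assume (a). We build an elementary chain, starting from $M_0=M$ and valuing
each member by the convex hull of $R_w$. If $M_\alpha$ is not maximal, let
$M_{\alpha+1}=M_\alpha\langle x\rangle$ be as in Lemma~\ref{limit}. Take unions
at limit stages. Every $M_\alpha$ has residue field $k$, and $M$ is cofinal in
it. The convex ring $R_\infty(M_\alpha)$ contains $M$, so it equals $M_\alpha$.
Lemma~\ref{size}, with $u$ trivial, gives $|M_\alpha|\le\beth_{\omega+1}(|k|)$.
Hence the chain ends with a maximal member. This proves (b), with residue
field $k$.

For the uniqueness we first show: \emph{if $M\preceq L\preceq N$, and both $L$
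and $N$ are maximal with residue field $k$, then $L=N$.} We prove
$W_n(L)=W_n(N)$ by induction on $n$, the case $n=0$ being trivial. Take
$y\in R_n(N)\setminus L$. As $L$ is maximal, there is $c\in L$ for which
$w(y-c)$ is greatest. Then $w(y-c)\notin wL$, since otherwise the equality of
the residue fields would yield a better approximation. From $w(y-c)\ge wy$ we
get $y-c\in R_n(N)$. If $w(y-c)\le0$, this value would lie in
$W_n(N)=W_n(L)\subseteq wL$. So $w(y-c)>0$, and $c\in R_n(L)$ by (\ref{trace}).
Thus $R_n(N)=R_n(L)+I_w(N)$, and (\ref{onto}) gives $W_{n+1}(N)=W_{n+1}(L)$. By
(\ref{all}), $wN=\bigcup_nW_n(N)\subseteq wL$. So $N$ is an immediate extension
of $L$, and $L=N$.

Now let $N_1$ and $N_2$ be two maximal elementary extensions of $M$ with
residue field $k$. Every element of the valuation ring of $N_i$ differs by less
than $1$ from an element of $R_w(M)$. So this ring is the convex hull of
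$R_w(M)$. By Zorn's lemma, there is a maximal isomorphism
$\sigma\colon L_1\to L_2$ over $M$ with $M\preceq L_i\preceq N_i$. It preserves
the valuation rings. Suppose that some pseudo Cauchy sequence in $L_1$ has no
limit in $L_1$. This sequence and its image have limits $x_1\in N_1$ and
$x_2\in N_2$. By Lemma~\ref{limit}, these realize corresponding cuts. By
o-minimality, $\sigma$ extends to
$L_1\langle x_1\rangle\to L_2\langle x_2\rangle$, a contradiction. So $L_1$ and
$L_2$ are maximal, and $L_i=N_i$ by the previous paragraph.

Finally, write $N=k((G))$. Every positive unit of $N$ is the product of a
positive unit of $M$ and an element of $1+I_w(N)$. By Lemma~\ref{ineq},
$\log\U_w^{>0}(N)=C+I_w(N)$, and $C\ne k$ by (a). Hence
$G\isom k^{G^{<0}}\amalg k/C$, and Theorem~\ref{equation} applies.
\end{proof}

Recall that $M$ is \textbf{exponentially bounded} if every definable function
$M\to M$ is eventually bounded by an iterate of $\exp$. This holds for
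$\R_{\exp}$ and $\R_{\mathrm{an},\exp}$ \cite{DM1}. As the bounds are uniform
in definable families \cite[Appendix C]{DM2}, it holds for all models of their
theories. It fails for the structures constructed in \cite{CKP}.

\begin{corollary}\label{expbd}
An o-minimal exponential field $M$ is exponentially bounded if and only if it
has an elementary extension $N$ which is a power series field and in which $M$
is bounded. In particular, an o-minimal expansion of $\R_{\exp}$ is
exponentially bounded if and only if some elementary extension of it is a power
series field.
\end{corollary}
\begin{proof}
Let $M$ be exponentially bounded, and take $a>M$ in an elementary extension.
The iterates $\exp^n(a)$ are cofinal in $M\langle a\rangle$. Let $R_w$ be the
convex hull of $\Z[a]$ in $M\langle a\rangle$. It does not contain $\exp a$,
and $R_\infty=M\langle a\rangle$. Now Theorem~\ref{omin} provides $N$.

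Conversely, let $N$ be given. By Corollary~\ref{restr}(c), there is $a>M$ in
$N$ whose iterates $\exp^n(a)$ are cofinal. If $F$ is definable over $M$, then
$|F(a)|<\exp^n(a)$ for some $n$. By o-minimality, $|F|<\exp^n$ holds on a final
segment of $M$. For the last assertion, note that $\R$ is bounded in every
nonarchimedean extension.
\end{proof}

Theorem~8 of \cite{KKS1} states that if an exponential on $K$ is compatible
with a convex valuation $u$, and $\tilde w$ is a proper coarsening of $u$, then
$(K\tilde w,u/\tilde w)$ is not maximal. For o-minimal exponential fields, this
too is the only obstruction.

\begin{theorem}\label{stronger}
Let $M$ be an o-minimal exponential field, $w$ a convex valuation on $M$ and
$\tilde w$ a proper coarsening of $w$. The following are equivalent:
\begin{itemize}
\item[(a)] no valuation $u$ with $R_w\subseteq R_u\subsetneq R_{\tilde w}$ is
compatible with $\exp$;
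\item[(b)] $w$ and $\tilde w$ have convex extensions to some $N\succeq M$ such
that $(N\tilde w,w/\tilde w)$ is maximal.
\end{itemize}
If they hold, then $N$ can be chosen with $Nw=Mw$.
\end{theorem}
\begin{proof}
Condition (a) says that $R_{\tilde w}\subseteq R_\infty$. If it fails, then by
(\ref{trace}) we have $R_\infty(N)\subsetneq R_{\tilde w}(N)$ for every choice
of $N$ and of the extensions. Let $u$ be the valuation with ring $R_\infty(N)$.
By the theorem just quoted, $u/\tilde w$ is not maximal. It is a coarsening of
$w/\tilde w$, so (b) fails.

Assume (a). We build an elementary chain $(M_\alpha)$ as before, extending both
valuation rings by their convex hulls. This preserves the inclusion
$R_{\tilde w}\subseteq R_\infty$. If $(M_\alpha\tilde w,w/\tilde w)$ is not
maximal, take a pseudo Cauchy sequence in it without a limit, and lift it to
$R_{\tilde w}$. The differences of the lifted terms are $\tilde w$-units. So
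the lifted sequence is pseudo Cauchy for $w$, and each of its limits lies in
$R_{\tilde w}$ and reduces to a limit of the original sequence. In particular,
it has no limit in $M_\alpha$. Lemma~\ref{limit} yields $M_{\alpha+1}$ with
$M_{\alpha+1}w=Mw$ and $M_{\alpha+1}\tilde w\supsetneq M_\alpha\tilde w$. By
Lemma~\ref{size}, the cardinalities of the fields $M_\alpha\tilde w$ are
bounded. So the chain ends, and its last member satisfies (b).
\end{proof}

\end{document}
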